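\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\setlist{itemsep=3pt}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Round liquid drops by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof that round balls of volume $<8/5$ are the only minimizers of the liquid drop energy at their volume.
\end{abstract}

\maketitle

\section{Introduction}

Gamow's liquid drop model \cite{Gamow} assigns to a measurable set $\Omega\subset\RR^3$ the energy
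\[
\cE(\Omega) := P(\Omega)+D(\Omega), \qquad D(\Omega) := \frac12\iint_{\Omega\times\Omega}\frac{dxdy}{|x-y|},
\]
where $P(\Omega)$ is the perimeter in the sense of De Giorgi. At fixed volume, a ball is the best shape for $P$ and the worst shape for the Coulomb energy $D$, and the problem is to decide which effect wins. See \cite{CMT} for a survey.

Chodosh--Ruohoniemi \cite[Theorem 1]{CR} showed that balls of volume $\leq 1$ are the unique minimizers. We give an elementary proof of their theorem, which covers a somewhat larger range.

\begin{theo}\label{theo:main}
Suppose that $|B_R|<\frac85$. Every measurable $\Omega\subset\RR^3$ with $|\Omega|=|B_R|$ satisfies $\cE(\Omega)\geq\cE(B_R)$. Equality holds only if $\Omega$ is a translate of $B_R$, up to a null set.
\end{theo}

Minimality for sufficiently small volumes is due to Kn\"upfer--Muratov \cite{KM} (see also \cite{BC,Julin,FFMMM}). Chodosh--Gianocca \cite{CG} recently settled the whole problem: balls are the unique minimizers up to the volume $V_*\approx3.51$ at which splitting in two becomes favorable, and beyond $V_*$ there is no minimizer. Thus what is new here is the proof of Theorem \ref{theo:main}, not its statement.

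\subsection{A slicing inequality}
For a bounded measurable set $\Omega$ and $e\in\SS^2$, let $A_e(t)$ denote the area of the section $\Omega\cap\{\bangle{x,e}=t\}$. The Coulomb energy is the average over $e$ of $\int A_e^2\,dt$. The perimeter is also an average over $e$, namely of $\frac35\int_{\partial\Omega}(2-\bangle{\nu,e}^2)$, where $\nu$ is the outer unit normal. The main point is that, with this weight, the ball wins \emph{in each direction separately}.

\begin{theo}\label{theo:slice}
Let $\Omega\subset\RR^3$ be a bounded open set with smooth boundary and $|\Omega|=|B_1|$. For every $e\in\SS^2$,
\begin{equation}\label{eq:slice}
\int_{\partial\Omega}\left(2-\bangle{\nu,e}^2\right)+\frac2\pi\int_\RR A_e(t)^2\,dt\geq\frac{44\pi}{5}.
\end{equation}
\end{theo}

Equality holds for $\Omega=B_1$. The proof uses the planar isoperimetric inequality and two applications of AM--GM.

\subsection{Earlier proofs}
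The arguments of \cite{CR} and \cite{CG} both start from the existence of a minimizer \cite{FN} and its regularity \cite{BC}, and then integrate the Euler--Lagrange equation over its boundary. In \cite{CR} the result is estimated using Santal\'o's formula and Huisken's Minkowski inequality for outer-minimizing sets, within a continuity argument that relies on the small volume case and the strict stability of the ball. In \cite{CG} it is estimated using the capacitary potential, the monotonicity formula of Agostiniani--Mazzieri \cite{AM}, Bochner's formula, and Gauss--Bonnet.

None of this is needed below, since we compare an arbitrary set directly with the ball. Beyond calculus, we use only the classical isoperimetric inequality and the approximation of sets of finite perimeter by smooth sets.

\subsection{Remarks}
\begin{enumerate}
\item Matching parallel sections of two sets by the volume they cut off, and then applying AM--GM, is an old idea. It is the first step of Knothe's rearrangement \cite{Knothe}, on which Gromov's proof of the isoperimetric inequality \cite{Gromov} is based.
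\item The formula for $D$ in terms of sections is a case of the Plancherel formula for the Radon transform \cite[Chapter I]{Helgason}. In the liquid drop model, Frank--Killip--Nam \cite{FKN} averaged over plane cuts to prove nonexistence.
\item Like Julin \cite{Julin}, we bound the Coulomb deficit by the perimeter deficit (Corollary \ref{coro:deficit}). His bound comes from a quantitative isoperimetric inequality and has a non-explicit constant. We have not found Theorem \ref{theo:slice} in the literature.
\item Our argument does not reach the sharp threshold $V_*$ of \cite{CG}. Remark \ref{rema:weight} explains where $\frac85$ comes from.
\end{enumerate}

\subsection{Organization}
Section \ref{sec:coulomb} expresses $D$ through plane sections, and Section \ref{sec:slice} proves Theorem \ref{theo:slice}. In Section \ref{sec:proof} we average over directions to obtain Theorem \ref{theo:main}.

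\section{The Coulomb energy and plane sections}\label{sec:coulomb}

\begin{lemm}\label{lemm:radon}
For $\Omega\subset\RR^3$ bounded and measurable,
\[
D(\Omega)=\frac1{4\pi}\int_{\SS^2}\int_\RR A_e(t)^2\,dt\,de.
\]
In particular, $D(B_1)=\pi^2\int_{-1}^1(1-t^2)^2\,dt=\frac{16\pi^2}{15}$.
\end{lemm}

\begin{proof}
For $\eps>0$ set
\begin{align*}
I_\eps(e)&:=\frac1{2\eps}\left|\{(x,y)\in\Omega\times\Omega:|\bangle{x-y,e}|<\eps\}\right|\\
&=\int_\RR A_e(t)\left(\frac1{2\eps}\int_{t-\eps}^{t+\eps}A_e(\tau)\,d\tau\right)dt.
\end{align*}
The sections have uniformly bounded area, so $I_\eps(e)$ is uniformly bounded and tends to $\int A_e^2\,dt$ as $\eps\to0$. If $e$ is uniformly distributed on $\SS^2$, then $\bangle{z,e}$ is uniformly distributed on $[-|z|,|z|]$. Hence Fubini's theorem gives
\[
\frac1{4\pi}\int_{\SS^2}I_\eps(e)\,de=\frac12\iint_{\Omega\times\Omega}\min\left\{\frac1\eps,\frac1{|x-y|}\right\}dxdy.
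\]
Let $\eps\to0$, using dominated convergence on the left and monotone convergence on the right.
\end{proof}

\section{Slicing in a fixed direction}\label{sec:slice}

The weight in \eqref{eq:slice} enters through the following inequality.

\begin{lemm}\label{lemm:pointwise}
For $s,u\in[-1,1]$,
\[
(2+s^2)\sqrt{1-s^2}\sqrt{1-u^2}+s^3u\leq2-u^2.
\]
\end{lemm}

\begin{proof}
By AM--GM, the left side is at most
\[
(2+s^2)\left(1-\frac{s^2+u^2}2\right)+s^3u=2-u^2-\frac{s^2}2(s-u)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:slice}]
Rotate so that $e=e_3$. Write $A=A_{e_3}$ and let $L(t)$ be the length of $\partial\Omega\cap\{x_3=t\}$. By Sard's theorem almost every section has smooth boundary, so the planar isoperimetric inequality gives $L\geq2\sqrt{\pi A}$ a.e.

Define $s(t)\in[-1,1]$ by requiring that $B_1\cap\{x_3<s(t)\}$ and $\Omega\cap\{x_3<t\}$ have the same volume:
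\[
\pi\int_{-1}^{s(t)}(1-\sigma^2)\,d\sigma=\int_{-\infty}^tA(\tau)\,d\tau.
\]
The function $s$ is continuous and nondecreasing. Since $A$ is bounded, $s$ is locally Lipschitz on the bounded interval $\{|s|<1\}$. It equals $-1$ to the left of this interval and $1$ to the right. Hence $s$ is absolutely continuous, and for a.e.\ $t$ we have
\begin{equation}\label{eq:AL}
A=\pi(1-s^2)s',\qquad L\geq2\pi\sqrt{(1-s^2)s'}.
\end{equation}

Apply Lemma \ref{lemm:pointwise} at each $x\in\partial\Omega$, with $s=s(x_3)$ and $u=\nu_3(x)$, and integrate:
\begin{align*}
\int_{\partial\Omega}(2-\nu_3^2)&\geq\int_{\partial\Omega}(2+s^2)\sqrt{1-s^2}\sqrt{1-\nu_3^2}+\int_{\partial\Omega}s^3\nu_3\\
&=\int_\RR(2+s^2)\sqrt{1-s^2}\,L\,dt+\int_\RR3s^2s'A\,dt.
\end{align*}
For the first term we used the coarea formula on $\partial\Omega$, where the tangential gradient of $x_3$ has length $\sqrt{1-\nu_3^2}$. For the second we used the divergence theorem\footnote{To justify this, mollify the absolutely continuous function $s^3$. The mollifications converge uniformly, their derivatives converge in $L^1(\RR)$, and $A$ is bounded.} for the field $s(x_3)^3e_3$.

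By \eqref{eq:AL} we have $\frac2\pi A^2=2(1-s^2)s'A$. Adding this term turns the coefficient $3s^2$ into $2+s^2$, and so
\begin{align*}
\int_{\partial\Omega}(2-\nu_3^2)+\frac2\pi\int_\RR A^2\,dt
&\geq\int_\RR(2+s^2)\left(\sqrt{1-s^2}\,L+s'A\right)dt\\
&\geq\pi\int_\RR(2+s^2)(1-s^2)\left(2\sqrt{s'}+(s')^2\right)dt\\
&\geq3\pi\int_\RR(2+s^2)(1-s^2)\,s'\,dt\\
&=3\pi\int_{-1}^1(2-\sigma^2-\sigma^4)\,d\sigma=\frac{44\pi}5.
\end{align*}
The second line uses \eqref{eq:AL} again, and the third is AM--GM for the three numbers $\sqrt{s'},\sqrt{s'},(s')^2$.
\end{proof}

\begin{rema}\label{rema:weight}
The weight was found as follows; this is motivation only and is not used in the proof. For every constant $a$, the unit ball is a volume-constrained critical point of $\int_{\partial\Omega}(a-\nu_3^2)+\frac2\pi\int A^2\,dt$. Indeed, its anisotropic mean curvature is $2a-2+4x_3^2$, while the second term has first variation $4(1-x_3^2)$. Averaging over directions gives a multiple of the rescaled liquid drop energy at volume $\frac8{3a-1}$, so one wants $a$ to be small. The smallest $a$ for which $a|\xi|-\xi_3^2/|\xi|$ is convex on $\RR^3$ is $a=2$, and Lemma \ref{lemm:pointwise} expresses this convexity.
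\end{rema}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We recall two standard facts about a set $\Omega\subset\RR^3$ with finite perimeter and $|\Omega|=|B_1|$.
\begin{enumerate}[label=(\alph*)]
\item There are bounded open sets $\Omega_j$ with smooth boundary such that $|\Omega_j\triangle\Omega|\to0$ and $P(\Omega_j)\to P(\Omega)$ \cite[Theorem 13.8 and the subsequent remarks]{Maggi}.
\item We have $P(\Omega)\geq P(B_1)$, with equality only if $\Omega$ is a translate of $B_1$ up to a null set \cite[Theorem 14.1]{Maggi}.
\end{enumerate}

\begin{coro}\label{coro:deficit}
If $\Omega\subset\RR^3$ has finite perimeter and $|\Omega|=|B_1|$, then
\begin{equation}\label{eq:deficit}
D(B_1)-D(\Omega)\leq\frac{5\pi}6\left(P(\Omega)-P(B_1)\right).
\end{equation}
\end{coro}

\begin{proof}
First let $\Omega$ be bounded and open with smooth boundary, and average \eqref{eq:slice} over $e\in\SS^2$. The average of $\bangle{\nu,e}^2$ is $\frac13$, so Lemma \ref{lemm:radon} gives
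\[
\frac53P(\Omega)+\frac2\pi D(\Omega)\geq\frac{44\pi}5=\frac53P(B_1)+\frac2\pi D(B_1).
\]
This rearranges to \eqref{eq:deficit}.

In general, take $\Omega_j$ as in (a). Splitting the integral at $|x-y|=1$ shows that $\int_F|x-y|^{-1}dy\leq2\pi+|F|$ for any measurable set $F$. Therefore
\[
|D(\Omega_j)-D(\Omega)|\leq\left(2\pi+|\Omega_j\cup\Omega|\right)|\Omega_j\triangle\Omega|\to0.
\]
Dilate the $\Omega_j$ by factors tending to $1$ so that they have volume $|B_1|$, apply the smooth case, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $V=\frac43\pi R^3<\frac85$. Write the competitor as $R\Omega$ with $|\Omega|=|B_1|$. We may assume that $P(\Omega)<\infty$. Since $P$ and $D$ scale with degrees $2$ and $5$, and $\frac{5\pi}6R^3=\frac58V$, Corollary \ref{coro:deficit} gives
\begin{align*}
R^{-2}\left(\cE(R\Omega)-\cE(B_R)\right)&=P(\Omega)-P(B_1)-R^3\left(D(B_1)-D(\Omega)\right)\\
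&\geq\left(1-\tfrac58V\right)\left(P(\Omega)-P(B_1)\right).
\end{align*}
By (b), the right side is positive unless $\Omega$ is a translate of $B_1$ up to a null set, in which case both sides vanish.
\end{proof}

\end{document}
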